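# The Francaviglia–Martino candidate theorem from Helly's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stretching factor between two marked metric graphs equals the least Lipschitz constant of a map between them, and it is attained on a circle, a figure eight or a barbell. We prove both statements by counting dimensions. A map has one parameter per vertex and must satisfy one convex condition per edge. By Helly's theorem, a minimal obstruction has at most one more edge than it has vertices, so it has rank at most two. There the theorem is the familiar formula for the product of two isometries of a tree.

## 1. The theorem

Let $A$ be a finite connected metric graph with universal cover $\tilde A$, and let $G=\pi_1(A)$ act by isometries on an $\mathbb R$-tree $T$. Write $\ell_A(g)$ and $\ell_T(g)$ for the translation lengths of $g\in G$ in $\tilde A$ and $T$. They depend only on the conjugacy class, so they also make sense for loops in $A$.

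A *candidate* is a loop of one of the following forms:

- an embedded circle;
- a figure eight $\alpha\beta$, where $\alpha,\beta$ are embedded circles meeting in one point;
- a barbell $\alpha\tau\beta\bar\tau$, where $\alpha,\beta$ are disjoint embedded circles and $\tau$ is an embedded arc meeting them only at its ends.

There are finitely many candidates, and they do not depend on $T$.

**Theorem.** *For $\lambda\ge0$ the following are equivalent.*

1. *There is an equivariant $\lambda$-Lipschitz map $\tilde A\to T$.*
2. *$\ell_T(g)\le\lambda\,\ell_A(g)$ for every $g\in G$.*
3. *$\ell_T(\gamma)\le\lambda\,\ell_A(\gamma)$ for every candidate $\gamma$.*

For marked metric graphs $A,B$, take $T=\tilde B$. The theorem then says that

$$
\Lambda(A,B):=\sup_{g\ne1}\frac{\ell_B(g)}{\ell_A(g)}
=\max_{\gamma\text{ candidate}}\frac{\ell_B(\gamma)}{\ell_A(\gamma)}
=\min_f\operatorname{Lip}(f),\tag{$*$}
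$$

where $f$ ranges over the maps $A\to B$ that respect the markings up to homotopy. This is the central result of Francaviglia and Martino [FM, Propositions 3.11 and 3.15], who credit the equality of the two outer terms to Tad White.

### Previous proofs

The proof in [FM] finds an optimal map and a loop that it stretches maximally. It removes triple points, crossings and "bad triangles" from that loop, and then performs a fourth surgery. Bestvina [B] gives a short account of White's equality.

The simplest proof of the whole of $(*)$ that I know is Algom-Kfir's [AK, Proposition 2.3]. It has four steps:

1. Minimise the Lipschitz constant, using Arzelà–Ascoli.
2. Among the minimisers, minimise the subgraph of maximally stretched edges.
3. Give this subgraph a train track structure, and show by perturbing the map that every vertex has at least two gates.
4. Follow a legal path through up to two self-intersections. One of five loops assembled from its pieces is a legal candidate.

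The extensions to other trees in [FM2, Ho, M] also use optimal maps and legal paths.

### What is new

The proof below uses none of these four steps. It proves the single implication (3) ⇒ (1), which gives White's equality, the candidates and the existence of a best map together. No map is optimised or perturbed, no limit is taken, and there are no turns or loop surgeries to check.

The new step is that **Helly's theorem in a product of trees reduces the problem to rank two**. This also explains why candidates never need more than two circles. The argument applies unchanged to any action on any $\mathbb R$-tree. In particular $T$ need not be locally compact or complete.

The form of Helly's theorem that we need is classical [He, F, I]. We include its proof, a few lines of elementary homology. The idea of intersecting subtrees comes from Serre's fixed point lemma, which Farb [F] extended to higher dimensions by Helly's theorem. Breuillard and Fujiwara [BF, Propositions 4.3 and 4.4] prove a quantitative Serre lemma, which amounts to the theorem for a rose with equal petals. Lemma 2 is a weighted form of their statement for two isometries.

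The proof occupies Sections 2 and 3. Section 4 recovers the exact wording of [FM]. Section 5 is a supplement that deduces their results on folding paths.

## 2. Two lemmas

Write $\ell=\ell_T$. We use three textbook facts about $\mathbb R$-trees; see [CM, §1] for the first two and [BH, II.2.2] for the third.

- **(T1)** The axis or fixed set $C_g$ of an isometry $g$ is a nonempty closed subtree, and $d(p,gp)=\ell(g)+2d(p,C_g)$ for all $p$.
- **(T2)** If $C_g\cap C_h=\emptyset$, then $\ell(gh)=\ell(g)+\ell(h)+2d(C_g,C_h)$.
- **(T3)** The distance between two points moving along segments at constant speeds is a convex function of time.

In a product of trees, a path is *straight* if each coordinate moves along a segment at constant speed. A set is *convex* if it contains the straight path between any two of its points.

**Lemma 1 (Helly).** *Let $Y$ be a nonempty convex compact polyhedron in a product of finite trees. Let $K_1,\dots,K_m\subset Y$ be convex compact subpolyhedra with empty intersection, and suppose that every proper subfamily has a common point. Then $m\le\dim Y+1$.*

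*Proof.* Put $U=K_1\cup\dots\cup K_m$. It suffices to show, by induction on $m$, that $H_{m-1}(Y,U)\neq0$. For $m=1$ this holds because $U=\emptyset$.

For $m>1$, the set $U'=K_1\cup\dots\cup K_{m-1}$ is star-shaped about a common point of these sets. Thus $U'$ and $Y$ are both contractible. The exact sequence of the triple $(Y,U,U')$ and excision give
$$H_{m-1}(Y,U)\cong H_{m-2}(U,U')\cong H_{m-2}(K_m,\,K_m\cap U').$$
The last group is nonzero by induction, applied to the $m-1$ sets $K_i\cap K_m$ in $K_m$. ∎

**Lemma 2.** *Let $g,h$ be isometries of $T$ with $\ell(g)\le a$, $\ell(h)\le b$ and $\ell(gh)\le a+b+2c$, where $c\ge0$. Then there are $p,q\in T$ with*
$$d(p,gp)\le a,\qquad d(q,hq)\le b,\qquad d(p,q)\le c.$$

*Proof.* If $C_g$ meets $C_h$, take $p=q$ in the intersection. Otherwise (T2) gives
$$d(C_g,C_h)\le \tfrac12\bigl(a-\ell(g)\bigr)+c+\tfrac12\bigl(b-\ell(h)\bigr).$$
Cut the shortest segment from $C_g$ to $C_h$ at points $p,q$ into three pieces whose lengths are at most these three terms. Now apply (T1). ∎

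## 3. Proof of the theorem

The implications (1) ⇒ (2) ⇒ (3) are immediate.

For (3) ⇒ (1), choose a lift $\tilde v$ of each vertex $v$. An edge $e$ from $u$ to $v$ lifts to an edge from $\tilde u$ to $g_e\tilde v$, for some $g_e\in G$. Put $a_e=\lambda\cdot\operatorname{length}(e)$. We need points $y_v\in T$ such that
$$d(y_u,\,g_ey_v)\le a_e\qquad\text{for every edge $e$ from $u$ to $v$.}\tag{S}$$
Given such points, send $g\tilde v$ to $gy_v$ and extend linearly over edges. This map is equivariant and $\lambda$-Lipschitz.

The system (S) makes sense for any finite graph whose oriented edges are labelled by isometries $g_e=g_{\bar e}^{-1}$ and numbers $a_e=a_{\bar e}\ge0$. Hypothesis (3) reads
$$\ell(g_{e_1}\cdots g_{e_k})\le a_{e_1}+\dots+a_{e_k}\qquad\text{for every candidate }e_1\cdots e_k.\tag{C}$$

Suppose that some labelled graph satisfies (C) while (S) has no solution. Take one with the fewest edges and no isolated vertices. Let it have $V$ vertices and $E$ edges.

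By minimality the graph is connected. It has no vertex of valence one, since the inequality for its edge could always be satisfied last. Unless it is a single loop, it has no vertex of valence two. Indeed, the two edges $e,e'$ through such a vertex could be merged into one edge labelled $(g_eg_{e'},\,a_e+a_{e'})$, which changes neither (C) nor the solvability of (S).

**Reduction to rank two.** By minimality, (S) has a solution once any one edge is deleted. Choose one such solution for each edge, and let $T_0\subset T$ be a finite subtree containing all their coordinates.

In $T_0^{\,V}$, the inequality for $e$ defines a set $K_e$. This set is a compact polyhedron, because distance in a finite tree is piecewise linear, and it is convex by (T3). Lemma 1 gives
$$E\le V+1.$$
Either the graph is a single loop, or $3V\le2E\le2V+2$ and so $V\le2$. It is therefore a circle, a figure eight, a barbell or a theta graph. We solve (S) on each.

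**Circle.** Take a point of $C_{g_e}$.

**Figure eight or barbell.** Let the loops have labels $(g,a)$ and $(h,b)$. For a figure eight, apply Lemma 2 with $c=0$. For a barbell whose bar has label $(k,c)$, apply Lemma 2 to $g$ and $khk^{-1}$, and take the points $p$ and $k^{-1}q$. In both cases the hypotheses of the lemma are instances of (C).

**Theta.** Let the three edges from $u$ to $v$ have labels $(g_i,a_i)$. By (T1), the three sets
$$D_{ij}=D_{ji}=\{q\in T: d(g_iq,g_jq)\le a_i+a_j\}\qquad(i\ne j)$$
are subtrees. By (C), $\ell(g_i^{-1}g_j)\le a_i+a_j$. For distinct $i,j,k$, the product of $g_i^{-1}g_j$ and $g_j^{-1}g_k$ therefore has translation length at most
$$a_i+a_k\le(a_i+a_j)+(a_j+a_k).$$
Lemma 2 with $c=0$ shows that $D_{ij}$ meets $D_{jk}$.

Three subtrees that meet pairwise have a common point, so choose $y_v$ in all the $D_{ij}$. The three closed balls of radius $a_i$ about $g_iy_v$ then meet pairwise. Choose $y_u$ in all of them.

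In every case (S) has a solution. This contradiction proves the theorem. ∎

## 4. The statements as worded in [FM]

Let $f:A\to B$ respect the markings and be linear on edges. Let $A_{\max}$ be the union of the edges that it stretches by $\operatorname{Lip}(f)$.

Section 3 provides such a map with $\operatorname{Lip}(f)=\Lambda:=\Lambda(A,B)$. For any such map with this constant, and any candidate $\gamma$ attaining the maximum in $(*)$,
$$\Lambda\,\ell_A(\gamma)=\ell_B(\gamma)\le\operatorname{length}(f\circ\gamma)\le\Lambda\,\ell_A(\gamma).$$
Equality holds throughout, so $\gamma$ lies in $A_{\max}$ and $f\circ\gamma$ is cyclically reduced. This is [FM, Proposition 3.11].

Proposition 3.15 of [FM] is stated for any *optimal* $f$. This means that at each vertex of $A_{\max}$, two edge germs of $A_{\max}$ have different images. For such an $f$, a path in $A_{\max}$ with reduced image can always be prolonged. When an oriented edge repeats, we get a loop stretched by exactly $\operatorname{Lip}(f)$. Hence $\operatorname{Lip}(f)=\Lambda$, and the preceding paragraph applies to $f$.

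## 5. Supplement: folding paths

In this section graphs have no vertices of valence one; any dangling edges created by folding are discarded. The two distances of [FM] are
$$d_R(A,B)=\log\frac{\Lambda(A,B)\operatorname{vol}A}{\operatorname{vol}B},\qquad d_{\rm sym}(A,B)=d_R(A,B)+d_R(B,A).$$
Homotopy equivalences between such graphs are onto, so $(*)$ gives $d_R\ge0$. A graph $A$ is *$\varepsilon$-thick* if its shortest essential loop has length at least $\varepsilon\operatorname{vol}A$.

Scale so that $\Lambda(A,B)=1$, and take a $1$-Lipschitz map $f:A\to B$ as in Section 4. The path $A_t$ of [FM] has two stages.

- *Shrink* each edge linearly to the length of its image. The edges that collapse form a forest, since $f$ is injective on $\pi_1$.
- *Fold* initial segments of edges with the same image, continuously, until $B$ is reached. After subdivision $f$ is simplicial, so finitely many Stallings folds [S] suffice. The order of folding plays no role below.

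**Corollary.** *The path $A_t$ is a $d_R$-geodesic. If its folding stage is $\varepsilon$-thick, then, parametrised by arclength, it is a $(1+4/\varepsilon,\,0)$-quasi-geodesic for $d_{\rm sym}$.*

These are Theorem 5.5 and the last theorem of Section 7 of [FM], here with constants independent of the rank. For a general comparison of the two distances on the thick part, see [AKB]. The next lemma replaces the analysis of folding speeds in [FM]; the rest of the deduction follows their argument.

**Lemma 3.** *Suppose $\Lambda(A,B)=1$. Let $\sigma$ be the length of the shortest essential loop of $A$, and let $\delta=\operatorname{vol}A-\operatorname{vol}B$. Then $\ell_B\ge(1-4\delta/\sigma)\,\ell_A$.*

*Proof.* We may assume $\eta:=\sigma/2-2\delta>0$. Let $f:\tilde A\to\tilde B$ be equivariant, $1$-Lipschitz and linear on edges.

A segment $[x,y]\subset\tilde A$ of length $\sigma$ embeds in $A$, except possibly at its ends. Since $A\to B$ is onto, $f([x,y])$ has measure at least $\sigma-\delta$. The path $f|_{[x,y]}$ has length at most $\sigma$, and it runs at least twice over the part of its image outside $[fx,fy]$. Hence $d(fx,fy)\ge\sigma-2\delta$.

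Take points $x_0,x_1,\dots$ spaced $\sigma/2$ apart along the axis of $g\ne1$, and put $D_k=d(fx_0,fx_k)$. The four-point inequality for the images of $x_0,x_{k-1},x_k,x_{k+1}$ gives
$$D_k+(\sigma-2\delta)\le\max(D_{k-1},D_{k+1})+\sigma/2 .$$
Since $D_0\le D_1$, induction gives $D_{k+1}\ge D_k+\eta$ for all $k\ge1$. Therefore
$$\frac{\ell_B(g)}{\ell_A(g)}=\lim_{k\to\infty}\frac{D_k}{k\sigma/2}\ge\frac{2\eta}{\sigma}=1-\frac{4\delta}{\sigma}.\qquad∎$$

*Proof of the corollary.* Write $\ell_t=\ell_{A_t}$. No loop gets longer along the path. By $(*)$ some loop has the same length at both ends, so its length is constant. Thus $\Lambda(A_s,A_t)=1$ for $s\le t$, and
$$d_R(A_s,A_t)=\log\frac{\operatorname{vol}A_s}{\operatorname{vol}A_t},\qquad d_{\rm sym}(A_s,A_t)=\log\max_{g\ne1}\frac{\ell_s(g)}{\ell_t(g)}.$$
The first quantity is additive, so the path is a $d_R$-geodesic. The second can only increase when $[s,t]$ is enlarged.

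In the shrinking stage $\ell_t=(1-t)\ell_0+t\ell_1$. For $s<t$ the ratio $\ell_s/\ell_t$ is an increasing function of $\ell_0/\ell_1$, so one loop maximises all these ratios. Hence this stage is a $d_{\rm sym}$-geodesic.

In the folding stage put $r=d_R(A_s,A_t)$. Then $\operatorname{vol}A_s-\operatorname{vol}A_t\le r\operatorname{vol}A_s$, so for $r<\varepsilon/4$ Lemma 3 gives
$$d_{\rm sym}(A_s,A_t)\le-\log(1-4r/\varepsilon).$$
Summing over finer and finer partitions, any part of this stage has $d_{\rm sym}$-length at most $4/\varepsilon$ times the $d_R$-distance between its ends. That distance is at most their $d_{\rm sym}$-distance.

Adding the two stages, the subpath over any interval $[s,t]$ has length at most $(1+4/\varepsilon)\,d_{\rm sym}(A_s,A_t)$. ∎
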